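\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cent}{\mathfrak{Z}}
\newcommand{\cp}{\mathbb{C}P^\infty}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\thh}{THH}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\cofib}{cofib}
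\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Topological modular forms at primes dividing the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectra of topological modular forms of level $N$ are defined after inverting $N$. The underlying moduli stacks $\M(N)$, $\M_1(N)$ and $\M_0(N)$ have regular models over $\Z$, due to Katz and Mazur. For every $N\geq 2$ and every $2\leq k\leq\infty$, we determine which of these models carry a sheaf of elliptic $E_k$-ring spectra.

Such a sheaf exists if and only if $k=2$ and the stack is $\M_1(N)$ with $N$ squarefree and at least $5$. For these $N$ we obtain an $E_2$-ring whose homotopy is the ring of weakly holomorphic modular forms for $\Gamma_1(N)$ over $\Z$, and which becomes $\TMF_1(N)$ when $N$ is inverted. The construction uses Hochschild cohomology and an Adams operation. The main obstructions come from a theorem of Hopkins and Mahowald.
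\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the multiplicative structure of elliptic cohomology with level structure. The theorem of Goerss, Hopkins and Miller provides a sheaf $\OO^{\mathrm{top}}$ of $E_\infty$-rings on the \'etale site of the moduli stack $\M_{\mathrm{ell}}$ of elliptic curves \cite{behrens}. When $N$ is inverted, the moduli stacks of elliptic curves with a $\Gamma(N)$-, $\Gamma_1(N)$- or $\Gamma_0(N)$-structure are \'etale over $\M_{\mathrm{ell}}$. This defines the spectra $\TMF(N)$, $\TMF_1(N)$ and $\TMF_0(N)$. Hill and Lawson extend the construction over the cusps \cite{hilllawson}, again with $N$ inverted.

In arithmetic there is no need to invert $N$. Using Drinfeld level structures, Katz and Mazur define stacks $\M(N)$, $\M_1(N)$ and $\M_0(N)$ over $\Z$ which are regular, and finite flat over $\M_{\mathrm{ell}}$ \cite[5.1.1]{km}. These stacks are therefore flat over the moduli of formal groups, and each of them carries a family of Landweber exact cohomology theories. Whether such a family comes from a sheaf of structured ring spectra is the realization problem discussed by Goerss in \cite{goerss}. We use the following formulation.

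\begin{definition}\label{def refinement}
Let $\M$ be one of these stacks, let $E$ be its universal curve and let $\omega$ be the sheaf of invariant differentials of $E$. For $2\leq k\leq \infty$, an \textbf{$E_k$-refinement} of $\M$ is a sheaf $\OO$ of $E_k$-rings on the affine \'etale site of $\M$, whose values have no odd homotopy, together with natural isomorphisms
\[\pi_{2*}\OO(\Spec A)\cong \omega^{\otimes *}(\Spec A) \quad\text{and}\quad \Spf \OO(\Spec A)^0(\cp)\cong \widehat{E}_A\]
of graded rings and of formal groups which agree on $\omega$.
\end{definition}

Ramification is known to obstruct $E_\infty$-structures. The first result of this kind is due to Schw\"anzl, Vogt and Waldhausen \cite{svw}. Extending arguments of Hopkins and Lawson, Devalapurkar shows that a non-trivial $K(n)$-local $H_\infty$-ring at an odd prime $p$ contains no primitive $p$th root of unity, and concludes that Drinfeld's tower of level structures has no $H_\infty$ lift \cite{devalapurkar}. These arguments rely on power operations, and Devalapurkar asks what happens for $E_k$-rings with $k$ finite. Ma and Zhu approach level structures in a different way, through moduli problems in spectral algebraic geometry \cite{mazhu}.

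We solve the realization problem for the Katz--Mazur stacks for all $N$ and all $k\geq 2$. Our first result is that one family of them can be realized.

\begin{theorem}\label{thm existence}
Let $N\geq 5$ be squarefree. Then $\M_1(N)$ has an $E_2$-refinement over $\Z$. Its global sections form an $E_2$-ring $\T$ with no odd homotopy, with
\[\pi_{2j}\T\cong H^0(\M_1(N),\omega^{\otimes j}),\]
and with an equivalence of $E_2$-rings $\T[1/N]\simeq \TMF_1(N)$.
\end{theorem}

Our second result is that there are no other cases.

\begin{theorem}\label{thm nonexistence}
Let $N\geq 2$. The stacks $\M(N)$ and $\M_0(N)$ have no $E_2$-refinement. The stack $\M_1(N)$ has no $E_2$-refinement unless $N$ is squarefree and $N\geq 5$, and it never has an $E_3$-refinement.
\end{theorem}

All the obstructions are found at supersingular points. Most of them follow from the next theorem, which does not involve elliptic curves. We write $\m^{[p]}$ for the ideal generated by the $p$th powers of the elements of $\m$.

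\begin{theorem}\label{thm local}
Let $R$ be an even periodic $E_2$-ring such that $\pi_0R$ is a regular local ring with maximal ideal $\m$ and perfect residue field of characteristic $p$. Assume that the formal group of $R$ has finite height over the residue field.
\begin{enumerate}
\item We have $p\notin \m^{[p]}$.
\item If $R$ is an $E_3$-ring, then $p\notin\m^2$.
\item Suppose that $p$ is odd and that $C_2$ acts on the $E_2$-ring $R$, trivially on $\pi_0R$ and by $-1$ on $\pi_2R$. Then $p\notin \m^2$.
\end{enumerate}
\end{theorem}

The third part is what separates $\M_0(p)$ from $\M_1(p)$. The first stack is the less ramified of the two, but its universal object has the automorphism $-1$. The stacks $\M_1(2)$ and $\M_1(3)$ fail for another reason: the Moore spectrum $\sph/2$ has no multiplication and $\sph/3$ has no associative one.

To prove Theorem \ref{thm existence}, we first realize the formal neighborhood of the locus where the point of order $p$ vanishes. It appears as the Hochschild cohomology of a category of twisted modules, and this is the source of the $E_2$-structure. That Hochschild cohomology produces ramified extensions of $K$-theory and of Morava $E$-theory goes back to Baker and Lazarev \cite{bakerlazarev} and to Angeltveit \cite{angeltveit}. Twists of the kind we use are studied, in the form of Thom spectra over tori, by Hopkins and Lurie \cite{hopkinslurie}. We need one particular twist, for which the answer is exactly the ring of points of order $p$, and we obtain it from the $J$-homomorphism and an Adams operation. The rest of the stack is then attached by obstruction theory.

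\begin{remark}
The construction involves choices, and we make no uniqueness claim. We also do not claim that $\T$ is an $E_2$-algebra over $\TMF$, and we do not treat the cusps.
\end{remark}

\textbf{Organization} Theorems \ref{thm nonexistence} and \ref{thm local} are proved in Section \ref{sec nonexistence}. The later sections prove Theorem \ref{thm existence} and can be read on their own. Section \ref{sec twisted} computes the Hochschild cohomology of twisted modules over $\cp$, and Section \ref{sec twist} constructs the twist. The gluing is carried out in Section \ref{sec construction}. It uses three lifting lemmas, whose proofs are postponed to Section \ref{sec lifting}.

\textbf{Notation} We work with $\infty$-categories and identify a discrete ring with its Eilenberg--Mac Lane spectrum. A spectrum is even if its odd homotopy groups vanish, and an even ring spectrum is periodic if it has a unit in degree $2$. For an $E_2$-ring $R$, an $R$-algebra is an algebra in the monoidal $\infty$-category of left $R$-modules. Completions and power series rings of graded rings are formed degreewise.

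\section{Proof of the non-existence results}\label{sec nonexistence}

We use the theorem of Hopkins and Mahowald in the following form; see \cite[5.1]{acb} or \cite[Section 4]{mnn}.

\begin{theorem}\label{thm hm}
An $E_2$-ring with $p=0$ in $\pi_0$ receives a map of $E_2$-rings from $\fp$.
\end{theorem}

We apply it to centers. The center $\cent(K)$ of an associative algebra $K$ is its endomorphism object as a bimodule. It is the universal $E_2$-algebra acting on $K$ \cite[Section 5.3.1]{ha}. In particular, an $R$-algebra structure on $K$ gives an $E_2$-map $R\to\cent(K)$.

\subsection{Proof of Theorem \ref{thm local}}

Let $R$ be as in the theorem and let $\kappa$ be its residue field. The quotient of an even $E_2$-ring by a sequence of even classes admits an algebra structure \cite{hahnwilson}; for regular sequences this is due to Angeltveit \cite{angeltveit}. Taking a regular system of parameters, we obtain an $R$-algebra $K$ with
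\[\pi_*K=\pi_*R/\m=\kappa[u^{\pm1}],\qquad \lvert u\rvert=2.\]

\begin{lemma}\label{lem height}
For large $n$, the spectrum $\tau_{[0,2n-2]}K$ is not an $\fp$-module.
\end{lemma}
\begin{proof}
The self-map of $\cp$ classifying the $p$th power of the tautological line bundle is zero on reduced mod $p$ homology. It is therefore zero on reduced cohomology with coefficients in any $\fp$-module. On the other hand, it takes a complex orientation $y$ of $\tau_{\geq0}R$ to $[p](y)$. If the height is $h$, the coefficient of $y^{p^h}$ in $[p](y)$ has non-zero image in $\pi_{2p^h-2}K$. So any $n\geq p^h$ will do.
\end{proof}

The first part of the theorem is proved by induction along the Postnikov tower of $K$. Each step combines Theorem \ref{thm hm} with the formality of $\fp$-DGAs with polynomial homology, a combination that Bay{\i}nd{\i}r uses to prove topological formality of $E_2$ DGAs \cite[Section 2]{bayindir}. We also need the following consequence of B\"okstedt's theorem. Regard the formal DGA $\kappa[u^{\pm1}]$ as an algebra in graded spectra, with $u$ in weight $1$.

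\begin{lemma}\label{lem powers}
Every element of $\pi_0\cent(\kappa[u^{\pm1}])$ of weight $j>0$ has trivial $p$th power.
\end{lemma}
\begin{proof}
Write $\thh^\bullet(\kappa;-)$ for the topological Hochschild cohomology spectrum. The ring $\thh^*(\kappa;\kappa)\cong\kappa\otimes\thh^*(\fp;\fp)$ is a divided power algebra on a class of degree $2$ \cite{bokstedt,fls,hm}. The algebra $\kappa[u^{\pm1}]$ is a localization of the tensor product of $\kappa$ with the free algebra on $u$. This gives a fiber sequence
\[\cent(\kappa[u^{\pm1}])_j\to \thh^\bullet(\kappa;\Sigma^{2j}\kappa)\to \Sigma^{-2}\thh^\bullet(\kappa;\Sigma^{2j+2}\kappa).\]
The last term is even, so the first map is injective on $\pi_0$. It is restriction to $\kappa$, and hence it is multiplicative as $j$ varies. In a divided power algebra of characteristic $p$, elements of positive degree have trivial $p$th power.
\end{proof}

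\begin{proof}[Proof of Theorem \ref{thm local}(1)]
We identify filtered spectra with graded $\sph[\tau]$-modules, where $\tau$ has degree $0$ and weight $-1$. Let $W$ be the filtered ring with $W_j=\tau_{\geq 2j}K$ and let $\cent$ be its center in filtered spectra. The Whitehead filtration is lax symmetric monoidal, so there is a ring map $\pi_0R\to\pi_0\cent_0$ lifting $\pi_0R\to\kappa$. Since $\sph[\tau]/\tau^n$ is a finite $\sph[\tau]$-module, $\cent/\tau^n$ is the center of $W/\tau^n$ over $\sph[\tau]/\tau^n$.

The algebra $W/\tau$ lies in the heart of the t-structure on graded spectra in which connective objects are $2j$-connective in weight $j$. Therefore $\pi_0(\cent/\tau)_0$ consists of ordinary bimodule endomorphisms of $\pi_*K$, and it injects into $\kappa$. Consequently each $x\in\m$ can be written in $\pi_0\cent_0$ as $x=\tau\tilde x$ with $\tilde x\in\pi_0\cent_1$.

Suppose that $p=\sum a_ix_i^p$ with $x_i\in\m$. We claim that $p=0$ in $\pi_0(\cent/\tau^n)_0$ for all $n$. We have just seen this for $n=1$. Assume it for some $n$. By Theorem \ref{thm hm}, $W/\tau^n$ is an algebra over $\fp\otimes\sph[\tau]/\tau^n$. Its homotopy ring is $\kappa[u^{\pm1},\tau]/\tau^n$.

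This algebra is formal. Indeed, $\kappa$ is perfect, so $\mathrm{Ext}^s_{\kappa\otimes_{\fp}\kappa}(\kappa,\kappa)=0$ for $s>0$. Hence the identity of $\kappa$ lifts to a map of $\fp$-DGAs from $\kappa$ to $(W/\tau^n)_0=\tau_{[0,2n-2]}K$, and $u$ is represented by a map of $\kappa$-bimodules $\Sigma^2\kappa\to(W/\tau^n)_1$. The tensor algebra of this bimodule is $\kappa[u]$. Inverting $u$ and extending scalars gives an equivalence
\[\kappa[u^{\pm1}]\otimes\sph[\tau]/\tau^n\simeq W/\tau^n\]
of algebras over $\sph[\tau]/\tau^n$. It follows that $\cent/\tau^n\simeq\cent(\kappa[u^{\pm1}])\otimes\sph[\tau]/\tau^n$.

The image of $\tilde x_i$ in this ring is a sum of terms $\tau^jc_j$, where $c_j\in\pi_0\cent(\kappa[u^{\pm1}])$ has weight $j+1$. The ring $\pi_0(\cent/\tau^n)$ is commutative of characteristic $p$. So Lemma \ref{lem powers} shows that $\tilde x_i^p$ is divisible by $\tau^n$ in $\pi_0\cent$. Then $p=\sum a_i\tau^p\tilde x_i^p$ is divisible by $\tau^{n+p}$, which proves the claim.

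By the claim and Theorem \ref{thm hm}, $\tau_{[0,2n-2]}K$ is an $\fp$-module for all $n$. This contradicts Lemma \ref{lem height}.
\end{proof}

For the other two parts we replace $K$ by a free algebra, whose center is much smaller.

\begin{proposition}\label{prop square}
Let $B$ be an $E_3$-ring, or a connective $E_2$-ring with $\pi_1B=\pi_2B=0$. Let $J=(x_1,\dots,x_d)$ be an ideal of $\pi_0B$ with $p\in J^2$. Then every $B$-algebra in which the $x_i$ vanish is an $\fp$-module.
\end{proposition}
\begin{proof}
Let $G$ be the $B$-algebra obtained from $B$ by attaching $d$ associative cells along the $x_i$. It maps to every $B$-algebra in which the $x_i$ vanish, so it suffices to find a ring map $\fp\to G$. Let $\cent_B$ be the endomorphism ring of $G$ in the $\infty$-category of $G$-bimodules in left $B$-modules. As $G$ is the unit of this monoidal $\infty$-category, $\cent_B$ is an $E_2$-ring. Forgetting the left action gives a ring map $\cent_B\to G$. By Theorem \ref{thm hm} it is enough to show that $p=0$ in $\pi_0\cent_B$.

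The cell structure gives a cofiber sequence of bimodules \cite[7.3.5.1]{ha}
\[\Sigma(G\otimes_BG)^{\oplus d}\to G\otimes_BG\to G,\]
and hence a fiber sequence
\begin{equation}\label{eq center}
\cent_B\to G\to\Sigma^{-1}G^{\oplus d}.
\end{equation}
An element of the kernel of $\pi_0\cent_B\to\pi_0G$ factors through the free bimodule $\Sigma^2(G\otimes_BG)^{\oplus d}$. It also induces zero on $\pi_*G$. So this kernel has square zero.

If $B$ is an $E_3$-ring, then $B$-modules form an $E_2$-monoidal $\infty$-category, and $-\otimes_BG$ is a monoidal functor from $B$-modules to $G$-bimodules. It gives a ring map $\pi_0B\to\pi_0\cent_B$ which takes $J$ into the kernel above. Thus $p=0$ in $\pi_0\cent_B$.

In the second case let $A=\pi_0B$. Base change along the $E_2$-map $B\to A$ is monoidal, so it carries $G$ to the corresponding $A$-algebra $G_A$. It induces a ring map $\cent_B\to\cent_A$ which is compatible with \eqref{eq center}. The fiber of $B\to A$ is $3$-connective and $G$ is connective. Hence $G\to G_A$ is an isomorphism on $\pi_i$ for $i\leq2$. By the five lemma, $\pi_0\cent_B\cong\pi_0\cent_A$. Since $A$ is commutative, the first case shows that $p=0$ in this ring.
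\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}(2) and (3)]
For (2), take $B=R$. For (3), take $B=\tau_{\geq0}(R^{hC_2})$. As $2$ is invertible, this ring has $\pi_0B=\pi_0R$ and $\pi_1B=\pi_2B=0$. In both cases $K$ is a $B$-algebra in which $\m$ vanishes. If $p\in\m^2$, Proposition \ref{prop square} makes $K$ an $\fp$-module, contrary to Lemma \ref{lem height}.
\end{proof}

\subsection{Automorphisms at the primes $2$ and $3$}

Let $p$ be $2$ or $3$, and let $\alpha_1\in\pi_{2p-3}\sph$ be the first $p$-torsion class, so that $\alpha_1=\eta$ for $p=2$. It is the Bockstein of $v_1\in\pi_{2p-2}(\sph/p)$.

Let $B$ be an $E_1$-ring with a nullhomotopy $e$ of $3$. For $f\in\pi_jB$, the two nullhomotopies $ef$ and $fe$ of $3f$ differ by a class $\theta(f)\in\pi_{j+1}B$. This is Toda's derivation, and the next lemma is a form of his analysis of the mod $3$ Moore spectrum \cite{toda}.

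\begin{lemma}\label{lem toda}
The image of $\alpha_1$ in $\pi_3B$ is $\theta(f)$ for some $f\in\pi_2B$.
\end{lemma}
\begin{proof}
We may assume that $B$ is the universal example, obtained from $\sph$ by attaching one $E_1$-cell. Then $\Z\otimes B$ is the free DGA on $e$ with $de=3$, which has homology $\mathbb{F}_3[e^2]$. It follows that $e^2$ is the Hurewicz image of a class $x\in\pi_2B$ and that $\pi_3B$ is generated by $\alpha_1$. If the lemma fails, then $\theta(x)=0$ and $\alpha_1\neq0$ in $\pi_3B$.

Form $B'$ by attaching an $E_1$-cell to $B$ along $x$. Through degree $4$, the cofiber of $B\to B'$ is $B\otimes S^3\otimes B$. Its fourth homotopy group is generated by $e\otimes1-1\otimes e$, whose boundary is $\pm\theta(x)=0$. Hence $\alpha_1\neq0$ in $\pi_3B'$. The DGA $\Z\otimes B'$ is free on $e$ and $e'$ with $de'=e^2$, and it has no homology in degrees $1$, $2$ and $3$. Therefore $\sph/3\to B'$ is an isomorphism on $\pi_i$ for $i\leq2$ and is onto on $\pi_3$. It is also injective on $\pi_3(\sph/3)=\mathbb{F}_3\alpha_1$. So $\tau_{\leq3}(\sph/3)$ is an associative ring. As $(\sph/3)^{\otimes3}$ is $3$-dimensional, $\sph/3$ is then homotopy associative. This contradicts Toda's theorem that it is not \cite{toda}.
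\end{proof}

\begin{proposition}\label{prop wild}
Let $p\in\{2,3\}$. Let $R$ be an even periodic $E_2$-ring such that $\pi_0R$ is a local domain of characteristic $0$ with maximal ideal $\m$. Let $\gamma$ be an $E_2$-automorphism of $R$ which acts trivially on $\pi_*R/\m$. Suppose that $p=z^{p-1}w$, where $z,w\in\m$ and $\gamma$ preserves the ideal $(z)$. Then
\[(\gamma v_1-v_1)/p\in\m\cdot\pi_{2p-2}R\]
for every lift $v_1\in\pi_{2p-2}R$ of the Hasse invariant.
\end{proposition}
\begin{proof}
Let $\Z$ act on $R$ through $\gamma$. We work in the monoidal stable $\infty$-category of equivariant left $R$-modules, with unit $\mathbf 1$. Suppose that the underlying mapping spectrum between two objects is even. Then equivariant maps of even degree are the invariants of its homotopy, and equivariant maps of degree $2j-1$ are the coinvariants of $\pi_{2j}$. In these terms the Bockstein $\alpha_1\co\Sigma^{2p-3}\mathbf 1\to\mathbf 1$ is the class of $\pm(\gamma v_1-v_1)/p$.

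The ideal $(z)$ is realized by an object $L$, free of rank one over $R$, with a map $z\co L\to\mathbf 1$. Let $i\co\mathbf 1\to Q$ be the cofiber of $z$. Put $M=L^{\otimes(p-1)}$ and $v=z^{\otimes(p-1)}$. Then $p$ factors as
\[\mathbf 1\xrightarrow{w}M\xrightarrow{v}\mathbf 1.\]
We claim that $i\alpha_1$ factors through $\Sigma^{2p-3}w$. Granting this, $i\alpha_1$ is represented by an element of $w\cdot\pi_{2p-2}Q$. Its image in $\pi_{2p-2}R/\m$, on which $\gamma$ acts trivially, is then zero. This is the assertion of the proposition.

Let $p=2$. The composite $\cofib(w)\to\cofib(2)\to\cofib(v)=Q$ is null. It remains null if we insert multiplication by $2$ on $\cofib(2)$. That map is the projection to the top cell, followed by $\eta$ and by the inclusion of the bottom cell. So $i\eta$ vanishes on $\cofib(w)\to\Sigma\mathbf 1$, and the claim follows.

Let $p=3$. The maps $L\otimes z$ and $z\otimes L$ agree on homotopy groups, so they are homotopic. Hence $Q\otimes z\co Q\otimes L\to Q$ becomes null after projection to the top cell of $Q$. It is also null on the bottom cell of $Q\otimes L$. A composite of two such maps is null, so $Q\otimes v$ has a nullhomotopy $h$. Then $e=h\circ(Q\otimes w)$ is a nullhomotopy of $3$ in $\End(Q)$. For $f\in\pi_*\End(Q)$ we have
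\[fe=f\circ h\circ(Q\otimes w)\quad\text{and}\quad ef=h\circ(f\otimes M)\circ(Q\otimes w).\]
Thus $\theta(f)$ factors through a suspension of $Q\otimes w$. By Lemma \ref{lem toda}, so does $\alpha_1\cdot\mathrm{id}_Q$. Precomposing with $i$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm nonexistence}}

Let $\M$ be one of the three stacks of level $N\geq2$, and suppose that it has an $E_2$-refinement. Let $p$ divide $N$, and let $R$ be the stalk at a supersingular $\overline{\mathbb F}_p$-point. Then $R$ is an even periodic $E_2$-ring, and the automorphism group of the point acts on it. The ring $A=\pi_0R$ is the strict henselization of $\M$. It is regular of dimension $2$ and has characteristic $0$. The formal group has height $2$ at the closed point, so Theorem \ref{thm local} applies.

Membership in an ideal of $A$ can be tested in the completion. Every $A$-point of $E$ of $p$-power order reduces to the origin, so it has a coordinate in $\m$. We can write
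\begin{equation}\label{eq pseries}
[p](y)=py\,\varepsilon(y)+\varphi(y^p),
\end{equation}
where $\varepsilon(0)=1$, $\varphi(0)=0$, and $\varphi'(0)\in\m$ because the curve is supersingular.

\emph{The stack $\M(N)$.} The series $[p](y)/y$ has $p^2-1$ distinct roots in $\m$. So its constant term $p$ lies in $\m^{p^2-1}\subseteq\m^{2p-1}$. As $\m$ has two generators, $\m^{2p-1}\subseteq\m^{[p]}$. This contradicts Theorem \ref{thm local}(1).

\emph{The stack $\M_1(N)$.} Let $P$ be the universal point and let $z\neq0$ be the coordinate of $(N/p)P$. From $[p](z)=0$ and \eqref{eq pseries} we get
\begin{equation}\label{eq factor}
p=z^{p-1}w\quad\text{with } w\in\m.
\end{equation}
In particular $p\in\m^2$, and Theorem \ref{thm local}(2) excludes an $E_3$-refinement.

If $p^2$ divides $N$, let $z'$ be the coordinate of $(N/p^2)P$. Then $z=[p](z')$ lies in $(pz',z'^p)$. Since $p\in(z)$, we get $p\in(z'^p)$, which contradicts Theorem \ref{thm local}(1).

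The remaining cases are $N=p\in\{2,3\}$. Here $P$ vanishes at the closed point, so every automorphism of the supersingular curve acts on $R$. It preserves $(z)$, which is the ideal of the locus $P=0$. For $p=2$ take the automorphism $(x,y)\mapsto(x+1,y+x+\zeta_3)$ of $y^2+y=x^3$. For $p=3$ take the automorphism $(x,y)\mapsto(x+1,y)$ of $y^2=x^3-x$. Both fix the invariant differential. In the usual notation for changes of Weierstrass coordinates, they have $s=1$ and $r=1$ respectively. The Hasse invariants are lifted by $a_1$ and $b_2$, which transform by $a_1\mapsto a_1+2s$ and $b_2\mapsto b_2+12r$. So $(\gamma v_1-v_1)/p$ is non-zero modulo $\m$. Together with \eqref{eq factor}, this contradicts Proposition \ref{prop wild}.

\emph{The stack $\M_0(N)$.} If $p^r$ is the exact power of $p$ dividing $N$, then $r+1$ components of the special fiber pass through the supersingular point \cite[13.4.7]{km}. Since $A$ is factorial, $p\in\m^{r+1}$. The automorphism $-1$ of the universal object acts trivially on $A$ and by $-1$ on $\omega$. If $N$ has an odd prime factor $p$, this contradicts Theorem \ref{thm local}(3). If $4$ divides $N$, then $2\in\m^3\subseteq\m^{[2]}$, which contradicts Theorem \ref{thm local}(1). Finally, $\M_0(2)=\M_1(2)$. \qed

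\section{Twisted modules and Hochschild cohomology}\label{sec twisted}

In this section and the next, $X=\cp$, and $\mu\co X\times X\to X$ classifies the tensor product of line bundles. Restricting $\mu$ to $S^2\times X$ and using the stable splitting $(S^2\times X)_+\simeq X_+\vee\Sigma^2X_+$ gives a homomorphism
\[\partial\co Y^n(X)\to Y^{n-2}(X),\]
which is natural in the spectrum $Y$.

Let $T$ be an $E_\infty$-ring with Picard spectrum $\pic(T)$. Since $X$ is simply connected, a reduced class $F\in\pic(T)^1(X)$ is the same as a homotopy class of pointed maps $X\to B^2GL_1T$. Its image $\partial F$ lies in $\pic(T)^{-1}(X)=T^0(X)^\times$.

\begin{proposition}\label{prop center}
Let $F$ be such a class and let $g=\partial F$. There is an $E_2$-$T$-algebra $Z$ with a map of $T$-algebras $T^{X_+}\to Z$ which exhibits $Z$ as the cofiber of multiplication by $g-1$ on $T^{X_+}$.
\end{proposition}
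\begin{proof}
The map $F$ classifies a local system $x\mapsto\FF_x$ of presentable $T$-linear $\infty$-categories on $X$, each equivalent to $T$-modules. Let $\C$ be its colimit, with structure functors $i_x\co\FF_x\to\C$. We define $Z$ to be the Hochschild cohomology of $\C$ over $T$. This is the endomorphism ring of the unit in the monoidal $\infty$-category of colimit-preserving $T$-linear endofunctors of $\C$, so it is an $E_2$-$T$-algebra.

Let $r_x$ be the right adjoint of $i_x$. The universal property of the colimit gives
\[Z\simeq\lim_{x\in X}\End(i_x)\simeq\lim_{x\in X}\map(\mathrm{id}_{\FF_x},r_xi_x).\]
The unit maps $T\to\End(i_x)$ assemble to an algebra map $T^{X_+}\to Z$.

A colimit of presentable $\infty$-categories over a space agrees with the limit. Under this identification $r_x$ is evaluation at $x$, and $i_x$ is relative left Kan extension along $\{x\}\to X$. Therefore
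\[r_xi_x\simeq\colim_{\lambda\in\Omega_xX}\FF(\lambda),\]
naturally in $x$, and the unit of the adjunction is the inclusion of the constant loop. The $T$-linear structure identifies the endofunctors of $\FF_x$ with $T$-modules. So $x\mapsto r_xi_x$ is the fiberwise Thom spectrum, along the free loop fibration $\mathcal{L}X\to X$, of the monodromy map $\mathcal{L}X\to BGL_1T$.

The monodromy is the transgression of $F$ along the evaluation $S^1\times\mathcal LX\to X$. The multiplication of $X$ gives $\mathcal LX\simeq S^1\times X$ over $X$, and the evaluation becomes
\[S^1\times S^1\times X\to S^2\times X\xrightarrow{\mu}X.\]
Thus the monodromy is trivial on the constant loops, and around the circle it is the automorphism $g^{\pm1}$ of the constant local system $T$. Its colimit over the circle is the cofiber of $g^{\pm1}-1$. The sign does not affect the cofiber, and we conclude by taking the limit over $X$.
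\end{proof}

\section{A twist from the $J$-homomorphism}\label{sec twist}

We now choose $F$ so that $g-1$ cuts out the points of order $p$. The class $g$ will be a cannibalistic class in the sense of Adams and Bott.

\begin{proposition}\label{prop order p}
Let $T$ be a $p$-complete even $E_\infty$-ring with torsion-free homotopy and with a complex orientation $y\in T^2(X)$. Assume the following.
\begin{enumerate}
\item There is a unit in $\pi_{2d}T$ for some positive $d$ prime to $p$.
\item There is an $E_\infty$-automorphism $\psi$ of $T$ which acts on $T^0(X)\subset T^*[[y]]$ by the substitution $y\mapsto[1+p](y)$.
\end{enumerate}
Then there is a $p$-complete $E_2$-$T$-algebra $Z$ with
\[\pi_*Z\cong\pi_*T[[y]]\big/\big([p](y)/y\big).\]
\end{proposition}
\begin{proof}
Let $\Theta$ be the fiber of the composite
\[j\co ku\xrightarrow{d}ku\xrightarrow{J}\pic(\sph)\to\pic(T).\]
Because $j$ factors through $\pic(\sph)$, the automorphism $\psi$ acts on the fiber sequence $\Theta\to ku\to\pic(T)$, and it acts by the identity on $ku$.

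Let $\xi$ be the tautological line bundle, let $\beta$ be the Bott class, and let $b\in\widetilde{ku}{}^2(X)$ be the class with $\beta b=\xi-1$. We have $\mu^*b=b_1+b_2+\beta b_1b_2$, and so
\[\partial b=1+\beta b=\xi.\]
The groups $\pi_{2i}\pic(T)=\pi_{2i-1}T$ vanish for $i>0$. Hence a reduced class in $\pic(T)^2(X)$ is determined by its restriction to $S^2$. For $j(b)$ this restriction is the class of $\Sigma^{2d}T$, which is trivial by (1). So $b$ lifts to a reduced class $\tilde b\in\Theta^2(X)$. The difference $\psi\tilde b-\tilde b$ is then the image of a reduced class $F\in\pic(T)^1(X)$.

Since $ku^{-1}(X)=0$, the lifts of $\xi$ to $\Theta^0(X)$ form a torsor under $T^0(X)^\times$. They are the Thom classes of $\xi^{\oplus d}$ in degree $0$. One such lift is $U=\partial\tilde b$. By naturality of $\partial$, and after changing the sign of $F$ if necessary,
\[g=\partial F=\psi(U)/U.\]

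Restriction to the zero section embeds the cohomology of the Thom space in $T^*(X)$. It takes $U$ to $y^dv(y)$ for a unit $v(y)$. Put $e=[p](y)/y$. Then $[1+p](y)=y(1+e\varepsilon)$ for a power series $\varepsilon$ with constant term $1$. By (2),
\[g=(1+e\varepsilon)^d\cdot\frac{v(y+ye\varepsilon)}{v(y)}.\]
The second factor is congruent to $1$ modulo $ye$. Therefore $g-1=eh$, where $h$ has constant term $((1+p)^d-1)/p$. This integer is congruent to $d$ modulo $p$, so $h$ is a unit. The series $e$ has constant term $p$ and is thus not a zero divisor. Proposition \ref{prop center} now gives the result.
\end{proof}

\section{Construction of the sheaf}\label{sec construction}

From now on $N\geq5$ is squarefree. Let $A_*$ be the graded ring with $A_{2j}=H^0(\M_1(N),\omega^{\otimes j})$.

\subsection{The moduli stack}

For $n\geq2$, the stack over $\Z[1/n]$ of elliptic curves with a point of order $n$ and a basis of $\omega$ is an affine scheme. For $n=2$ and $n=3$ this follows from the normal forms
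\[y^2=x^3+a_2x^2+a_4x\quad\text{and}\quad y^2+a_1xy+a_3y=x^3,\]
in which $a_4$ and $a_3$ are units. For $n\geq4$ it follows from the Tate normal form, which also shows that $\M_1(n)[1/n]$ is an affine scheme on which $\omega$ is trivial. For $n=1$ the stack of curves with a basis of $\omega$ is affine over $\Z[1/6]$, and $\Delta$ is a unit.

Every prime is invertible either in $\Z[1/6]$ or in $\Z[1/n]$ for some divisor $n\geq2$ of $N$. Since $\M_1(N)$ is finite over $\M_1(n)$, the stack of bases of $\omega$ over $\M_1(N)$ is affine. In other words,
\begin{equation}\label{eq quotient}
\M_1(N)=[\Spec A_*/\mathbb G_m].
\end{equation}
In particular $\widehat E$ has a coordinate over $A_*$, and we fix one.

Consider an even $E_2$-ring $B$ with torsion-free homotopy and with a map of graded rings $A_*\to\pi_*B$. Choose a complex orientation of $B$. Over $\pi_*B\otimes\Q$ there is a unique strict isomorphism between the formal group laws of $B$ and of $E$. We call $B$ \textbf{elliptic} if this isomorphism is defined over $\pi_*B$. The condition does not depend on the orientation.

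\subsection{The completion at a prime dividing the level}

Write $N=pN'$ and let $P'=N'P$, where $P$ is the universal point. Over $\Z[1/N']$, the point $P'$ identifies $\M_1(N)$ with the divisor $E[p]-[0]$ in the universal curve over $\M_1(N')$. Indeed, both are flat closed substacks of that curve, and they agree after inverting $p$. The locus $D$ where $P'=0$ is an effective Cartier divisor on $\M_1(N)$, and $p=0$ on it. We realize the completion along $D$ and the complement of $D$ separately.

\begin{construction}\label{const Z}
Let $T$ be the $p$-completion of $\TMF_1(N')$. By the normal forms above, $T$ is even and torsion-free, and its homotopy is the $p$-completed ring of modular forms for $\Gamma_1(N')$. It has a unit in degree $2d$, with $d=12,4,3$ for $N'=1,2,3$ and $d=1$ for $N'\geq4$. In each case $d$ is prime to $p$; note that $p\geq5$ if $N'=1$.

By Lurie's theorem, the $p$-completion of $\OO^{\mathrm{top}}$ is functorial in isomorphisms of $p$-divisible groups, compatibly with the identification of formal groups \cite[8.1.4]{taf}, \cite{davies}. Multiplication by $1+p$ on $E[p^\infty]$ therefore gives an $E_\infty$-automorphism of $T$, the Adams operation, which satisfies the second hypothesis of Proposition \ref{prop order p}. Let $Z$ be the resulting $E_2$-$T$-algebra.

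The ring $\pi_*Z=\pi_*T[[y]]/([p](y)/y)$ is the completion of $A_*$ along $D$, whose ideal is generated there by $y$. So $\pi_*Z$ is flat over $\Z$. The ring $Z$ is elliptic because it is a $T$-algebra. We set
\[C=Z[y^{-1}]^\wedge_p.\]
This is again an $E_2$-ring \cite[Appendix A]{mnn}, and it is even periodic and elliptic.
\end{construction}

\begin{construction}\label{const U}
Let $\U$ be the complement of $D$ in $\M_1(N)[1/N']$. On $\U$ the point $P'$ generates a constant subgroup $\Z/p\subset E$. The isogeny $E\to E'=E/\langle P'\rangle$ is \'etale, so it identifies the formal groups and the sheaves $\omega$. Through the dual isogeny, $\U$ classifies curves $E'$ with an embedding $\mu_p\to E'$ and a point of order $N'$. Homomorphisms from $\mu_p$ to an elliptic curve lift uniquely along nilpotent thickenings. Hence $E'$ defines an \'etale map $\U\to\M_{\mathrm{ell}}$. We set
\[O=\OO^{\mathrm{top}}(\U)^\wedge_p.\]

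On $\U$ the point $P$ has order $N\geq5$ in every geometric fiber, so objects have no automorphisms. By \eqref{eq quotient}, $\U$ is also the quotient of an affine scheme by $\mathbb G_m$. It is therefore an affine scheme, smooth of relative dimension one over $\Z$. So $O$ is an elliptic $E_\infty$-ring, and $\pi_*O$ is the $p$-completion of the graded ring $A_*[D^{-1}]$ of forms with poles along $D$. All curves in $\U\otimes\fp$ are ordinary. Hence $O$ is $K(1)$-local, and so is $C$, because $\pi_*C$ is an algebra over $\pi_*O$.
\end{construction}

\begin{proposition}\label{prop p-complete}
There is an elliptic $E_2$-ring $\T_p$ with $\pi_*\T_p=(A_*)^\wedge_p$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem K1} below, the natural map $\pi_*O\to\pi_*C$ is induced by an $E_2$-map. Define $\T_p=Z\times_CO$. Completion along $D$ does not change the quotient $A_*[D^{-1}]/A_*$, so the sequence
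\[0\to A_*\to\pi_*Z\times A_*[D^{-1}]\to\pi_*Z[y^{-1}]\to0\]
is exact. Its terms are torsion-free, so it stays exact after $p$-completion. The Mayer--Vietoris sequence gives $\pi_*\T_p=(A_*)^\wedge_p$.

Choose a complex orientation of $\T_p$. The coefficients of the rational strict isomorphism with $\widehat E$ are integral in $\pi_*Z$ and in $\pi_*O$. Their images agree in the torsion-free ring $\pi_*C$. So they lie in $\pi_*\T_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm existence}}

The $E_\infty$-ring $\TMF_1(N)$ is elliptic, with homotopy $A_*[1/N]$. By Lemma \ref{lem rational} below, for each $p$ dividing $N$ there is an $E_2$-map $\TMF_1(N)\to\T_p[1/p]$ inducing the natural map on homotopy. Define $\T$ by the following pullback square of $E_2$-rings.
\[\begin{tikzcd}
\T\ar[r]\ar[d]&\prod_{p\mid N}\T_p\ar[d]\\
\TMF_1(N)\ar[r]&\prod_{p\mid N}\T_p[1/p]
\end{tikzcd}\]
Since $A_*$ is torsion-free, the sequence
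\[0\to A_*\to A_*[1/N]\times\prod_{p\mid N}(A_*)^\wedge_p\to\prod_{p\mid N}(A_*)^\wedge_p[1/p]\to0\]
is exact. Hence $\pi_*\T=A_*$. The last paragraph of the proof of Proposition \ref{prop p-complete} applies again and shows that $\T$ is elliptic. The right vertical map becomes an equivalence when $N$ is inverted, so $\T[1/N]\simeq\TMF_1(N)$.

It remains to produce the sheaf. Let $\Spec B\to\M_1(N)$ be \'etale. By \eqref{eq quotient}, the graded ring $\bigoplus_j\omega^{\otimes j}(\Spec B)$ is \'etale over $A_*$. Lemma \ref{lem etale} below realizes it, functorially in $B$, by an $E_2$-ring $\OO(\Spec B)$ under $\T$. The identification of the formal group is inherited from $\T$. The homotopy presheaves of $\OO$ are quasi-coherent, so $\OO$ is a sheaf by faithfully flat descent. Quasi-coherent sheaves on \eqref{eq quotient} have no higher cohomology, so the global sections of $\OO$ are $\T$. \qed

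\section{Lifting lemmas}\label{sec lifting}

The first two lemmas rest on the evenness of the $E_2$-cotangent complex of a smooth algebra. The same phenomenon underlies the construction of $E_2$ complex orientations by Chadwick and Mandell \cite{cm}.

Let $\Lambda\to a$ be a map of connective $E_\infty$-rings, and let $c$ be a connective even $E_2$-$\Lambda$-algebra. Fix a map of $\pi_0\Lambda$-algebras $\phi\co\pi_0a\to\pi_0c$. Let $\X_n$ be the space of $E_2$-$\Lambda$-algebra maps $a\to\tau_{\leq2n}c$ that induce $\phi$. Then $\X_0$ is contractible. The Postnikov tower of $c$ is functorially a tower of square-zero extensions \cite[Section 7.4.1]{ha}. So there are natural fiber sequences
\begin{equation}\label{eq tower}
\X_n\to\X_{n-1}\to\Omega^\infty\Sigma D_n,
\end{equation}
where $D_n$ is the spectrum of $E_2$-derivations of $a$ over $\Lambda$ with values in $\Sigma^{2n}\pi_{2n}c$.

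The $E_2$-enveloping algebra of $a$ is the tensor $S^1\otimes_\Lambda a$ in commutative $\Lambda$-algebras. The $E_2$-cotangent complex is $\Sigma^{-2}\cofib(S^1\otimes_\Lambda a\to a)$; see \cite{francis} or \cite[7.3.5.1]{ha}. The enveloping algebra acts on $\pi_{2n}c$ through $\pi_0a$. Extending scalars to $\pi_0a$ gives
\begin{equation}\label{eq derivations}
D_n\simeq\map_{\pi_0a}(\LL,\Sigma^{2n}\pi_{2n}c),\qquad
\LL=\Sigma^{-2}\cofib\big(\pi_0a\to\pi_0a\otimes_a(S^2\otimes_\Lambda a)\big).
\end{equation}

\begin{lemma}\label{lem K1}
Let $C$ and $O$ be as in Constructions \ref{const Z} and \ref{const U}. The natural map $\pi_*O\to\pi_*C$ is induced by a map of $E_2$-rings.
\end{lemma}
\begin{proof}
Put $O'=L_{K(1)}(KU\otimes O)$ and $C'=L_{K(1)}(KU\otimes C)$. By Landweber exactness, $\pi_*O'=V[\beta^{\pm1}]$ and $\pi_*C'=V'[\beta^{\pm1}]$. Here $V$ and $V'$ classify isomorphisms $\widehat{\mathbb G}_m\cong\widehat E$ over $\pi_0O$ and $\pi_0C$. They are $p$-completed pro-\'etale $\Z_p^\times$-torsors, and there is a natural equivariant map $\phi\co V\to V'$.

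Let $G\subset\Z_p^\times$ be the discrete subgroup generated by the roots of unity and by $1+p$, or by $\pm1$ and $5$ if $p=2$. It acts through Adams operations on $KU_p$. As $O$ and $C$ are $K(1)$-local, $O\simeq O'^{hG}$ and $C\simeq C'^{hG}$. It therefore suffices to find a $G$-equivariant $E_2$-$KU_p$-algebra map $O'\to C'$ inducing $\phi$. Such a map has the required effect on $\pi_*O$, because $\pi_*C$ injects into $\pi_*C'$.

Take $\Lambda=ku_p$, $a=\tau_{\geq0}O'$ and $c=\tau_{\geq0}C'$. The group $G$ acts on the fiber sequences \eqref{eq tower}. Since $O'=a[\beta^{-1}]$, we need a point of $\lim_n\X_n^{hG}$. It exists if $\pi_{-1}D_n^{hG}=0$ for all $n\geq1$.

We have $a\otimes_\Lambda\Z_p=V$, so $\Sigma^2\LL$ is the cofiber of $V\to S^2\otimes_{\Z_p}V$. The ring $V/p$ is ind-\'etale over the smooth curve $\U\otimes\fp$. By the Hochschild--Kostant--Rosenberg theorem, the homotopy of $S^1\otimes_{\fp}V/p$ is exterior on $\Omega^1_{V/p}$. One more bar construction shows that the homotopy of $S^2\otimes_{\fp}V/p$ is the divided power algebra on $\Omega^1_{V/p}$, placed in degree $2$. So $\LL^\wedge_p$ is even, and its non-zero homotopy groups are invertible $V$-modules. By \'etale base change they are pulled back from $\pi_0O$, compatibly with the action of $G$. We also have $\pi_{2n}c=V'\otimes_{\pi_0C}\pi_{2n}C$.

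It now follows from \eqref{eq derivations} that $D_n$ is even and bounded above. Each of its homotopy groups has the form $V'\otimes_{\pi_0C}H$, where $H$ is finitely generated projective and $G$ acts on the first factor. Finally, $H^s(G;V')=0$ for $s>0$. Indeed, this can be checked modulo $p$ and after the faithfully flat extension $\pi_0C/p\to V'/p$. There the module becomes the module of locally constant functions $\Z_p^\times\to V'/p$. This is coinduced for the torsion subgroup of $G$, and on its invariants the generator of infinite order, minus the identity, is surjective. Thus $D_n^{hG}$ is even.
\end{proof}

\begin{lemma}\label{lem rational}
Let $B$ be a rational even $E_2$-ring. Every map of graded rings $\pi_*\TMF_1(N)\to\pi_*B$ is induced by a map of $E_2$-rings.
\end{lemma}
\begin{proof}
Take $\Lambda=\Q$, $a=\tau_{\geq0}(\TMF_1(N)\otimes\Q)$ and $c=\tau_{\geq0}B$. We have $\pi_*a=V[u]$, where $V$ is a smooth $\Q$-algebra and $\lvert u\rvert=2$. By smoothness, $a\to V$ has an $E_\infty$-section. The ring $\Q[u]$ is a free $E_\infty$-$\Q$-algebra, and so $a\simeq V\otimes\Q[u]$. Therefore
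\[\LL\simeq\Sigma^{-2}\mathrm{Sym}_V^{\geq1}(\Sigma^2\Omega^1_V\oplus\Sigma^4V),\]
which has projective homotopy in even degrees. Each $D_n$ is even, and every point of $\X_{n-1}$ lifts to $\X_n$.

The components of $\X_1$ form a torsor under $\pi_0D_1$. For each $b\in\pi_2B$, this group contains a derivation taking $u$ to $b$. Acting by it changes the image of $u$ by $b$. We may thus prescribe the image of $u$, and then lift to a map $a\to c$. Inverting $u$ gives the required map.
\end{proof}

The last lemma is a graded form of Lurie's theorem on \'etale extensions. For $E_k$-algebras over $E_{k+1}$-rings, the corresponding statement is due to Hesselholt and Pstr\k{a}gowski \cite{hp}. We need it for $E_2$-rings under an $E_2$-ring.

\begin{lemma}\label{lem etale}
Let $R$ be an even $E_2$-ring. There is a functor which assigns to each evenly graded \'etale $\pi_*R$-algebra $B_*$ an $E_2$-ring under $R$ with homotopy $B_*$.
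\end{lemma}
\begin{proof}
Lurie shows that for an $E_2$-ring $S$, every \'etale $\pi_0S$-algebra $B$ is realized by an $E_2$-map $S\to S_B$ with $\pi_*S_B=B\otimes_{\pi_0S}\pi_*S$. Moreover, for any $E_2$-ring $S'$ under $S$, the space of maps $S_B\to S'$ under $S$ is the set $\Hom_{\pi_0S}(B,\pi_0S')$ \cite[Section 7.5]{ha}.

Let $\sph[t^{\pm1}]$ be the graded $E_2$-ring with $S^{2j}$ in weight $j$ \cite{rotation}, and take $S=R\otimes\sph[t^{\pm1}]$. Then $\pi_0S$ is the underlying ring of $\pi_*R$. Let $B$ be the underlying ring of $B_*$. The forgetful functor from graded spectra to spectra is symmetric monoidal and comonadic. So a grading on an $E_2$-ring is the same as a coaction of $\sph[\Z]$ by $E_2$-maps. By the mapping property, applied to the targets $S_B\otimes\sph[\Z^n]$, the grading of $B$ lifts uniquely and functorially to a grading of $S_B$ under $S$. The weight zero part of $S_B$ is an $E_2$-ring under $R$ with homotopy $B_*$.
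\end{proof}

\begin{thebibliography}{99}

\bibitem{angeltveit} V.~Angeltveit. Topological Hochschild homology and cohomology of $A_\infty$ ring spectra. \emph{Geom. Topol.}, 12:987--1032, 2008.

\bibitem{acb} O.~Antol\'{\i}n-Camarena and T.~Barthel. A simple universal property of Thom ring spectra. \emph{J. Topol.}, 12(1):56--78, 2019.

\bibitem{bakerlazarev} A.~Baker and A.~Lazarev. Topological Hochschild cohomology and generalized Morita equivalence. \emph{Algebr. Geom. Topol.}, 4:623--645, 2004.

\bibitem{bayindir} H.~\"O. Bay{\i}nd{\i}r. DGAs with polynomial homology. arXiv:1911.01089.

\bibitem{behrens} M.~Behrens. The construction of tmf. In \emph{Topological modular forms}, volume 201 of Math. Surveys Monogr., pages 131--188. Amer. Math. Soc., 2014.

\bibitem{taf} M.~Behrens and T.~Lawson. Topological automorphic forms. \emph{Mem. Amer. Math. Soc.}, 204(958), 2010.

\bibitem{bokstedt} M.~B\"okstedt. The topological Hochschild homology of $\Z$ and $\Z/p$. Preprint, Bielefeld.

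\bibitem{cm} S.~G. Chadwick and M.~A. Mandell. $E_n$ genera. \emph{Geom. Topol.}, 19:3193--3232, 2015.

\bibitem{davies} J.~M. Davies. On Lurie's theorem and applications. arXiv:2007.00482.

\bibitem{devalapurkar} S.~Devalapurkar. Roots of unity in $K(n)$-local rings. arXiv:1707.09957.

\bibitem{francis} J.~Francis. The tangent complex and Hochschild cohomology of $E_n$-rings. \emph{Compos. Math.}, 149(3):430--480, 2013.

\bibitem{fls} V.~Franjou, J.~Lannes, and L.~Schwartz. Autour de la cohomologie de Mac Lane des corps finis. \emph{Invent. Math.}, 115:513--538, 1994.

\bibitem{goerss} P.~G. Goerss. Realizing families of Landweber exact homology theories. \emph{Geom. Topol. Monogr.}, 16:49--78, 2009.

\bibitem{hahnwilson} J.~Hahn and D.~Wilson. Quotients of even rings. arXiv:1809.04723.

\bibitem{hm} L.~Hesselholt and I.~Madsen. On the $K$-theory of finite algebras over Witt vectors of perfect fields. \emph{Topology}, 36(1):29--101, 1997.

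\bibitem{hp} L.~Hesselholt and P.~Pstr\k{a}gowski. Dirac geometry I: Commutative algebra. arXiv:2207.09256.

\bibitem{hilllawson} M.~Hill and T.~Lawson. Topological modular forms with level structure. \emph{Invent. Math.}, 203:359--416, 2016.

\bibitem{hopkinslurie} M.~J. Hopkins and J.~Lurie. On Brauer groups of Lubin--Tate spectra I. Preprint, 2017.

\bibitem{km} N.~M. Katz and B.~Mazur. \emph{Arithmetic moduli of elliptic curves}, volume 108 of Ann. of Math. Stud. Princeton University Press, 1985.

\bibitem{ha} J.~Lurie. \emph{Higher algebra}. Electronic book, 2017.

\bibitem{rotation} J.~Lurie. Rotation invariance in algebraic $K$-theory. Preprint, 2015.

\bibitem{mazhu} X.~Ma and Y.~Zhu. Spectral moduli problems for level structures and an integral Jacquet--Langlands dual of Morava $E$-theory. arXiv:2509.00690.

\bibitem{mnn} A.~Mathew, N.~Naumann, and J.~Noel. On a nilpotence conjecture of J.~P.~May. \emph{J. Topol.}, 8(4):917--932, 2015.

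\bibitem{svw} R.~Schw\"anzl, R.~M. Vogt, and F.~Waldhausen. Adjoining roots of unity to $E_\infty$ ring spectra in good cases---a remark. \emph{Contemp. Math.}, 239:245--249, 1999.

\bibitem{toda} H.~Toda. Algebra of stable homotopy of $Z_p$-spaces and applications. \emph{J. Math. Kyoto Univ.}, 11:197--251, 1971.

\end{thebibliography}
\end{document}
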